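\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\pt}{\{\bullet\}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\map}{map}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{An Elementary Approach to Equivariant Stable Cohomotopy for Infinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of L\"uck's theorem that equivariant stable cohomotopy, defined by equivariant vector bundles, is a multiplicative equivariant cohomology theory on finite proper equivariant $CW$-complexes. The difficult ingredient is the theorem of L\"uck and Oliver that such a complex carries a vector bundle whose fibers are multiples of the regular representations of the isotropy groups. We prove this as well, using tensor powers and a partition of unity. Neither Bott periodicity nor obstruction theory is needed. One such bundle then computes all the cohomotopy groups, and the axioms follow from basic properties of mapping spaces.
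\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a finite group, equivariant stable cohomotopy is obtained by stabilizing with representations. An infinite discrete group may have no non-trivial finite-dimensional representations, and L\"uck~\cite{Lueck} therefore stabilizes with equivariant vector bundles. Our aim is an elementary proof of his main result~\cite[Theorem~6.5]{Lueck}.

\medskip\noindent
{\bf Theorem~\ref{the:main}.}
\emph{On pairs of finite proper equivariant $CW$-complexes, the groups $\pi^n_G(X,A)$, for all discrete groups $G$ and all $n \in \bbZ$, form an equivariant cohomology theory with multiplicative structure. If $H \subseteq G$ is finite, there are isomorphisms $\pi^n_G(G/H) \cong \pi^n_H$ for all $n \in \bbZ$, and $\pi^0_G(G/H) \cong \pi^0_H \cong A(H)$ as rings.}
\medskip

Here $\pi^n_H$ is the classical $H$-equivariant stable cohomotopy of a point and $A(H)$ is the Burnside ring.

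The difficulty is that excision and exactness require a sufficient supply of vector bundles. Both~\cite{Lueck} and the later treatment by Degrijse, Hausmann, L\"uck, Patchkoria and Schwede~\cite[Chapter~3]{DHLPS} obtain it from L\"uck and Oliver~\cite[Lemma~3.7]{LO}. Behind that lemma stands the existence of a \emph{regular} bundle, i.e., one whose fibers are non-zero free modules over the group rings of the isotropy groups. The table lists three earlier proofs of this existence statement and the one given here.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{48mm}|p{62mm}|}
\hline
proof & main tools \\
\hline\hline
L\"uck--Oliver \cite[Corollary~2.7]{LO} & equivariant obstruction theory \\
\hline
Pardon \cite[Theorem~1.1]{Pardon} & Bott periodicity, inertial Chern character, splitting principle \\
\hline
Becerra--Lupercio \cite{BL1}, \cite{BL2} & Bott periodicity, Adams operations, connectivity of Stiefel manifolds \\
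\hline
Theorem~\ref{the:regular} & tensor powers, partitions of unity, clutching \\
\hline
\end{tabular}
\end{center}

The work closest to ours is that of Becerra and Lupercio, and the following plan is due to them. Given a regular bundle $\xi$ over a subcomplex, one forms a virtual bundle from $\xi$ which is trivial on the boundary of the next cell, realizes it by an actual bundle, and extends that bundle. Their general construction uses Adams operations. A polynomial in tensor powers, namely $6\xi^{\otimes 2} - \xi^{\otimes 3}$, occurs in~\cite[Section~1.2]{BL2} for regular bundles of rank four over $S^4$ with trivial $\bbZ/2$-action.

We take the virtual bundle
$$r N^{2r-2} \cdot \xi^{\otimes 2} - \xi^{\otimes 2r},$$
where $N$ is the rank of $\xi$ and $r$ is the number of sets in a trivializing open cover. It is trivial on the attaching sphere because reduced $K$-theory classes on a sphere have square zero, so no $K$-group has to be computed. It is an actual bundle because the exponent is tied to the cover: a partition of unity embeds the second term into the first. Finally, a formal cancellation argument takes the place of stable range estimates. The earlier proofs apply to more general spaces, and those of Becerra and Lupercio give good bounds on the rank. Theorem~\ref{the:main} needs neither.

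In the second half of the proof we write $\pi^n_G(X,A)$ as a colimit of homotopy groups of mapping spaces built from a single regular bundle. The exact sequence of a pair is then the homotopy sequence of a fibration. This replaces the suspension isomorphism and the separate arguments for excision and exactness in~\cite[Section~6.3]{Lueck}. The use of such spaces is standard in fiberwise homotopy theory; compare~\cite[Chapter~3]{DHLPS} and the description of cohomology by spaces of sections in~\cite[Section~1]{Pardon}.

Beyond textbook facts, we quote only Segal's isomorphism $\pi^0_H \cong A(H)$ for finite $H$. As in~\cite{Lueck}, it serves only to identify the coefficient ring. The sections are:

\medskip
\begin{tabular}{ll}
\ref{sec:axioms}. & Review of the Axioms \\
\ref{sec:bundles}. & Regular Equivariant Vector Bundles \\
\ref{sec:cohomotopy}. & Equivariant Stable Cohomotopy in Terms of One Regular Bundle \\
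& References
\end{tabular}

\section{Review of the Axioms}
\label{sec:axioms}

This section lists what has to be verified, following~\cite[Section~5]{Lueck}. Groups are discrete and spaces are compactly generated. Throughout, every $G$-$CW$-complex is \emph{finite} and \emph{proper}, i.e., it has finitely many equivariant cells $G/H \times D^d$, each with finite $H$.

A \emph{$G$-cohomology theory} consists of contravariant functors $\calh^n_G$, $n \in \bbZ$, from $G$-$CW$-pairs to abelian groups and natural homomorphisms $\delta \colon \calh^n_G(A) \to \calh^{n+1}_G(X,A)$ with the following properties.
\begin{itemize}
\item[(C1)] $G$-homotopic maps of pairs induce the same homomorphism.
\item[(C2)] For a pair $(X,A)$ and a cellular $G$-map $f \colon A \to B$, the map $(X,A) \to (X \cup_f B,B)$ induces isomorphisms.
\item[(C3)] Disjoint unions, which in our setting are finite, are sent to products.
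\item[(C4)] For every pair the sequence
$$\cdots \to \calh^n_G(X,A) \to \calh^n_G(X) \to \calh^n_G(A) \xrightarrow{\delta} \calh^{n+1}_G(X,A) \to \cdots$$
is exact.
\end{itemize}
A \emph{multiplicative structure} is a natural biadditive product
$$\cup \colon \calh^m_G(X,A) \times \calh^n_G(X,B) \to \calh^{m+n}_G(X,A \cup B)$$
which is associative, graded commutative and unital, and satisfies
\begin{equation}
\label{eq:leibniz}
\delta(a \cup b|_A) = \delta(a) \cup b \qquad \text{for } a \in \calh^m_G(A),\ b \in \calh^n_G(X).
\end{equation}

For a homomorphism $\alpha \colon H \to G$ and an $H$-$CW$-complex $X$, let $\ind_\alpha X = G \times_\alpha X$ be the quotient of $G \times X$ by $(g\alpha(h),x) \sim (g,hx)$. It has one cell $G/\alpha(L) \times D^d$ for each cell $H/L \times D^d$ of $X$, so it is finite and proper. An \emph{equivariant cohomology theory with multiplicative structure} consists of a multiplicative $G$-cohomology theory for each $G$ and natural homomorphisms
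$$\ind_\alpha \colon \calh^n_G(\ind_\alpha(X,A)) \to \calh^n_H(X,A)$$
subject to four conditions.
\begin{itemize}
\item[(I1)] $\ind_\alpha$ preserves $\delta$, products and units.
\item[(I2)] For $\beta \colon G \to K$ we have $\ind_{\beta\alpha} = \ind_\alpha \circ \ind_\beta \circ f_1^*$, where $f_1 \colon \ind_\beta \ind_\alpha X \to \ind_{\beta\alpha} X$ sends $[k,[g,x]]$ to $[k\beta(g),x]$.
\item[(I3)] For the conjugation $c(g) \colon G \to G$, $h \mapsto ghg^{-1}$, we have $\ind_{c(g)} = f_2^*$, where $f_2 \colon X \to \ind_{c(g)} X$ is the $G$-map $x \mapsto [1,g^{-1}x]$.
\item[(I4)] $\ind_\alpha$ is bijective whenever $\ker(\alpha)$ acts freely on $X$.
\end{itemize}

\section{Regular Equivariant Vector Bundles}
\label{sec:bundles}

In this section we construct regular bundles. Vector bundles are real and of finite rank. We write $j\xi$ for the $j$-fold direct sum and $\xi^k$ for the $k$-th tensor power of $\xi$, and $\underline{V}$ for the product bundle with fiber a representation $V$. An \emph{embedding} is an equivariant, fiberwise linear and injective map over the identity of the base.

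\subsection{Preliminaries on Embeddings and Cancellation}

We use three standard facts. Let $\xi$ be a $G$-vector bundle over a $G$-$CW$-complex $X$.
\begin{itemize}
\item[(B1)] Each $x \in X$ has arbitrarily small $G_x$-invariant open neighborhoods $U$ with $GU \cong G \times_{G_x} U$ and $\xi|_{GU} \cong G \times_{G_x} (U \times \xi_x)$. To get the second isomorphism, average over $G_x$ a local trivialization which is the identity at $x$, and shrink $U$.
\item[(B2)] Since $G \backslash X$ is a finite $CW$-complex, every invariant open cover of $X$ has a finite subcover with a subordinate invariant partition of unity. Hence invariant metrics exist, and the image of an embedding is a direct summand.
\item[(B3)] For a finite group $H$ and a compact Hausdorff $H$-space $Z$, the two ends of an $H$-vector bundle over $Z \times [0,1]$ are isomorphic (see~\cite[Sections~1.4 and~1.6]{Atiyah}; the proof is the same over $\bbR$ and $\bbC$). So an $H$-vector bundle over a disk with trivial action is a product, and homotopic clutching functions give isomorphic $H$-vector bundles over a sphere.
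\end{itemize}

\begin{definition}[Regular bundle]
A $G$-vector bundle $\omega$ is \emph{regular} if it has constant positive rank and each fiber $\omega_x$ is a free $\bbR[G_x]$-module.
\end{definition}

A free module stays free on restriction to a subgroup. Therefore regularity is preserved by pullback along $G$-maps and by restriction to subgroups of $G$. If $H$ is finite and $V$ is a free $\bbR[H]$-module of real dimension $N$, then $V \otimes V$ is free of real dimension $N^2$, so that
\begin{equation}
\label{eq:free}
V \otimes V \cong NV.
\end{equation}

The first two parts of the next lemma are the classical construction of a Gauss map. The third is an analogue of the fact that large multiples of a non-zero stably free module are free, compare~\cite{Lam}.

\begin{lemma}
\label{lem:embed}
For $G$-vector bundles over a $G$-$CW$-complex $X$ the following holds.
\begin{itemize}
\item[(i)] If $X$ is covered by $r$ invariant open sets over each of which $\xi$ embeds into $\eta$, then $\xi$ embeds into $r\eta$.
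\item[(ii)] If $\omega$ is regular, then any $\xi$ embeds into $j\omega$ for all large $j$.
\item[(iii)] If $\eta_0$ and $\eta_1$ are regular and $\eta_0 \oplus \mu \cong \eta_1 \oplus \mu$ for some $\mu$, then $m\eta_0 \cong m\eta_1$ for some $m \ge 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $i_1,\ldots,i_r$ be the local embeddings and $\lambda_1,\ldots,\lambda_r$ a subordinate invariant partition of unity. Then $(\lambda_1 i_1,\ldots,\lambda_r i_r)$ is an embedding.

(ii) The module $\xi_x$ is a quotient, and hence a summand, of $s\omega_x$ for $s \ge \dim \xi_x$. By (B1), $\xi$ embeds into $s\omega$ over an invariant neighborhood of $x$. Now pass to a finite subcover and apply (i).

(iii) By (ii), $\mu$ is a summand of both $j\eta_0$ and $j\eta_1$ for some $j \ge 1$. Using the hypothesis $j$ times we get $j\eta_0 \oplus \mu \cong j\eta_1 \oplus \mu$. Adding to both sides a complement of $\mu$ in $j\eta_0$, or one in $j\eta_1$, gives $2j\eta_0 \cong j\eta_0 \oplus j\eta_1 \cong 2j\eta_1$.
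\end{proof}

Let $KO_H(S)$ be the Grothendieck ring of $H$-vector bundles over $S$. We need only its definition and the following well-known identity.

\begin{lemma}
\label{lem:square}
Let a finite group $H$ act trivially on $S = S^{d-1}$, $d \ge 1$. If all fibers of an $H$-vector bundle $E$ over $S$ are isomorphic to $V$, then $([E] - [\underline{V}])^2 = 0$ in $KO_H(S)$.
\end{lemma}

\begin{proof}
For $d = 1$ we have $E \cong \underline{V}$. For $d \ge 2$, the bundle $E$ has a clutching function $c \colon S^{d-2} \to \aut_H(V)$. Put $a = c \otimes 1$ and $b = 1 \otimes c$. The bundles
$$(E \otimes E) \oplus (\underline{V} \otimes \underline{V}) \qquad \text{and} \qquad (E \otimes \underline{V}) \oplus (\underline{V} \otimes E)$$
have the clutching functions $\diag(ab,1)$ and $\diag(a,b)$. These are joined by the homotopy $\diag(a,1) R_t \diag(b,1) R_t^{-1}$, where $R_t$ rotates the two summands through the angle $t \in [0,\pi/2]$. So the two bundles are isomorphic.
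\end{proof}

\subsection{The Existence of Regular Bundles}

\begin{theorem}[L\"uck--Oliver]
\label{the:regular}
Every finite proper $G$-$CW$-complex $X$ carries a regular $G$-vector bundle.
\end{theorem}

\begin{proof}
We use induction over the number of equivariant cells, starting with the empty complex. Let $X$ be obtained from $Y$ by attaching $G/H \times D^d$, and let $\xi$ be regular of rank $N$ over $Y$. If $d = 0$, take $|H|\xi$ over $Y$ and $G \times_H N\bbR[H]$ over $G/H$. Assume $d \ge 1$, and let $\phi \colon S = S^{d-1} \to Y^H \subseteq Y$ be the attaching map.

Cover $Y$ by $r \ge 2$ invariant open sets as in (B1), allowing repetitions. Over each of them, \eqref{eq:free} gives $\xi^k \cong N^{k-2}\xi^2$ for \emph{every} $k \ge 2$. We choose $k = 2r$. By Lemma~\ref{lem:embed}~(i) and (B2) there is a $G$-vector bundle $\eta$ over $Y$ with
\begin{equation}
\label{eq:eta}
\eta \oplus \xi^{2r} \cong rN^{2r-2}\xi^2.
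\end{equation}
At a point $y$ this reads $\eta_y \oplus \xi_y^{2r} \cong r\xi_y^{2r}$. Hence $\eta_y \cong (r-1)\xi_y^{2r}$, and $\eta$ is regular.

All fibers of the $H$-vector bundle $\phi^*\xi$ are isomorphic to the free $\bbR[H]$-module $V$ of real dimension $N$. Write $[\phi^*\xi] = v + z$ in $KO_H(S)$ with $v = [\underline{V}]$. We have $v^2 = Nv$ by~\eqref{eq:free} and $z^2 = 0$ by Lemma~\ref{lem:square}. Thus
$$(v+z)^k = v^k + kv^{k-1}z = N^{k-2}(v^2 + kvz) \qquad \text{for } k \ge 2,$$
and \eqref{eq:eta} yields
$$[\phi^*\eta] = N^{2r-2}\bigl(r(v^2 + 2vz) - (v^2 + 2rvz)\bigr) = (r-1)N^{2r-1}v.$$
So $\phi^*\eta$ is stably isomorphic to $\underline{W}$ for the non-zero free module $W = (r-1)N^{2r-1}V$. Both are regular $H$-vector bundles over $S$. Lemma~\ref{lem:embed}~(iii), applied to $H$ and $S$, provides an isomorphism $\phi^*(m\eta) \cong m\underline{W}$ for some $m \ge 1$.

Pull $m\eta$ back along the radial retraction $X - (G/H \times \{0\}) \to Y$. Use the isomorphism just found to glue the result to the bundle $(G \times_H mW) \times \operatorname{int} D^d$ over the new open cell. This is a regular bundle over $X$.
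\end{proof}

\begin{remark}[The choice of the polynomial]
Formally, $[\phi^*\xi]/N$ is an idempotent plus an error of square zero. A polynomial whose derivative vanishes at $0$ and $1$ removes such an error, as in the usual lifting of idempotents. The polynomials $rt^2 - t^{2r}$ have this property for every $r$. We can therefore choose $r$ so large that the positive term accommodates the $r$ summands which the partition of unity requires.
\end{remark}

\section{Equivariant Stable Cohomotopy in Terms of One Regular Bundle}
\label{sec:cohomotopy}

In this section we recall L\"uck's groups and derive their properties from Theorem~\ref{the:regular}.

\subsection{The Definition and the Main Theorem}

Let $(X,A)$ be a $G$-$CW$-pair and $\xi$ a $G$-vector bundle over $X$. Denote by $S^\xi$ the fiberwise one-point compactification, and regard $S^k$ as the one-point compactification of $\bbR^k$. Smash products are taken fiberwise. A \emph{cocycle} on $\xi$ of \emph{degree} $n \in \bbZ$ and \emph{level} $k \ge \max\{0,-n\}$ is a fiberwise pointed $G$-map
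$$u \colon S^\xi \wedge S^k \to S^\xi \wedge S^{k+n}$$
over $\id_X$ which is trivial over $A$, i.e., maps each fiber over $A$ to the base point.

\begin{definition}[Equivariant stable cohomotopy]
Let $\pi^n_G(X,A)$ be the set of classes $[u]$ of cocycles of degree $n$ under the equivalence relation generated by
\begin{itemize}
\item[\rm (R1)] homotopy through cocycles;
\item[\rm (R2)] conjugation with an isomorphism of $G$-vector bundles;
\item[\rm (R3)] replacing $u$ by the cocycle $\id_{S^\mu} \wedge u$ on $\mu \oplus \xi$, for a $G$-vector bundle $\mu$;
\item[\rm (R4)] replacing $u$ by the cocycle $\Sigma u = \id_{S^1} \wedge u$ on $\xi$ of level $k+1$, where the new coordinate comes first in both $\bbR^{1+k}$ and $\bbR^{1+k+n}$.
\end{itemize}
\end{definition}

This is the definition of~\cite[Section~6.2]{Lueck}, where the four moves are combined in a single diagram. The order of the sphere coordinates is left implicit there. We have fixed it in order to keep track of signs.

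Let $\alpha \colon H \to G$ be a homomorphism and $f \colon (X,A) \to (Y,B)$ a map from an $H$-$CW$-pair to a $G$-$CW$-pair with $f(hx) = \alpha(h)f(x)$. Pullback respects the four moves and so defines
\begin{equation}
\label{eq:pullback}
f^* \colon \pi^n_G(Y,B) \to \pi^n_H(X,A).
\end{equation}
By (R2) this is functorial in $(\alpha,f)$. The case $\alpha = \id$ makes $\pi^n_G$ a contravariant functor.

\begin{theorem}[L\"uck]
\label{the:main}
On pairs of finite proper equivariant $CW$-complexes, the groups $\pi^n_G(X,A)$, for all discrete groups $G$ and all $n \in \bbZ$, form an equivariant cohomology theory with multiplicative structure. If $H \subseteq G$ is finite, there are isomorphisms $\pi^n_G(G/H) \cong \pi^n_H$ for all $n \in \bbZ$, and $\pi^0_G(G/H) \cong \pi^0_H \cong A(H)$ as rings.
\end{theorem}

The proof, including the description of the sum, the boundary map, the product and induction, occupies the remaining subsections.

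\subsection{Reduction to One Bundle}

Let $M^l_\xi(X,A)$ be the space of cocycles $S^\xi \to S^\xi \wedge S^l$, based at the trivial map. By adjunction, $\pi_k M^{k+n}_\xi(X,A)$ is the set of homotopy classes of cocycles on $\xi$ of degree $n$ and level $k$.

\begin{lemma}
\label{lem:colimit}
For every regular bundle $\omega$ over $X$ the canonical map
$$\colim_{j,k} \pi_k M^{k+n}_{j\omega}(X,A) \to \pi^n_G(X,A)$$
is bijective. The colimit is formed using {\rm (R3)} with $\mu = \omega$ and {\rm (R4)}.
\end{lemma}

\begin{proof}
We construct the inverse. Fix an invariant metric on $\omega$. Given a cocycle $u$ on $\xi$, choose an embedding $i \colon \xi \to j\omega$ by Lemma~\ref{lem:embed}~(ii). Through $j\omega = i(\xi)^\perp \oplus i(\xi)$, the moves (R2) and (R3) turn $u$ into an equivalent cocycle $i_*u$ on $j\omega$.

The class of $i_*u$ in the colimit does not depend on $i$. Indeed, composing $i$ with the inclusion $j\omega \to \omega \oplus j\omega$ changes $i_*u$ by a structure map of the colimit. A homotopy of embeddings gives a homotopy of cocycles, by the same construction over $X \times [0,1]$. Any two embeddings $i_0,i_1 \colon \xi \to j\omega$ become homotopic in $j\omega \oplus j\omega$, along the straight segments from $(0,i_0)$ to $(i_0,0)$ and from $(i_0,0)$ to $(0,i_1)$.

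This class is evidently unchanged if (R1), (R2) or (R4) is applied to $u$. For (R3), use an embedding of the form $i' \oplus i \colon \mu \oplus \xi \to j'\omega \oplus j\omega$. We obtain a map from $\pi^n_G(X,A)$ to the colimit. It is inverse to the canonical map, since $[i_*u] = [u]$ and since we can take $i = \id$ for $\xi = j\omega$.
\end{proof}

A regular bundle exists by Theorem~\ref{the:regular}. For $k \ge 2$ the colimit system consists of abelian groups and homomorphisms, so $\pi^n_G(X,A)$ becomes an abelian group. Since $i_*$ defines a pointed map $M^l_\xi(X,A) \to M^l_{j\omega}(X,A)$, the map
$$\pi_k M^{k+n}_\xi(X,A) \to \pi^n_G(X,A)$$
is a homomorphism for \emph{every} $\xi$ and every level $k \ge 1$. In other words, classes are added by pinching a sphere coordinate, as in~\cite{Lueck}. In particular the sum is independent of $\omega$, and the maps~\eqref{eq:pullback} are additive.

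\subsection{The Axioms of a $G$-Cohomology Theory}

Since pullbacks of regular bundles along $G$-maps are regular, Lemma~\ref{lem:colimit} lets us compute both sides of an induced map with one regular bundle $\omega$ on the target.

\begin{lemma}
The functors $\pi^n_G$ satisfy {\rm (C1)}, {\rm (C2)} and {\rm (C3)}.
\end{lemma}

\begin{proof}
Let $p \colon (X,A) \times [0,1] \to (X,A)$ be the projection. The space $M^l_{jp^*\omega}((X,A) \times [0,1])$ is the free path space of $M^l_{j\omega}(X,A)$, and $p^*$ is the inclusion of the constant paths. So $p^*$ is bijective on $\pi^n_G$. Both end inclusions induce its inverse, which proves (C1).

For (C2), choose $\omega$ over $X \cup_f B$ and let $F \colon X \to X \cup_f B$ be the canonical map. A sphere bundle over a pushout is the pushout of its pullbacks to the pieces, since it is locally a product with a compact space. Hence a cocycle for $(X,A)$ on $jF^*\omega$ is the pullback of exactly one cocycle for $(X \cup_f B,B)$ on $j\omega$, namely its extension by the trivial map over $B$. The same holds for homotopies.

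Finally, $M^l_{j\omega}$ sends finite disjoint unions to products, and finite products commute with directed colimits. This gives (C3).
\end{proof}

\begin{lemma}
\label{lem:exact}
There are homomorphisms $\delta \colon \pi^n_G(A) \to \pi^{n+1}_G(X,A)$ which satisfy {\rm (C4)} and commute with all the maps~\eqref{eq:pullback}.
\end{lemma}

\begin{proof}
For any $\xi$ over $X$, the restriction $M^l_\xi(X) \to M^l_\xi(A)$ has the fiber $M^l_\xi(X,A)$. We claim that it is a Serre fibration. It suffices to treat the case that $X$ is obtained from $A$ by attaching one cell $G/H \times D^d$. By (B3), the pullback of $\xi$ to $D^d$ is a product $\underline{V}$. Let $Z$ be the space of pointed $H$-maps $S^V \to S^V \wedge S^l$. Then the restriction map is a pullback of the fibration $\map(D^d,Z) \to \map(S^{d-1},Z)$, and the claim follows.

The boundary map $\pi_{k+1}M^l_\xi(A) \to \pi_k M^l_\xi(X,A)$ has the usual description. Regard a cocycle $u$ of level $k+1$ over $A$ as a loop of cocycles of level $k$, parametrized by the \emph{last} coordinate of $S^{k+1} = S^k \wedge S^1$. Extend this loop to a path $U_t$, $t \in [0,1]$, of cocycles over $X$ with $U_0$ trivial, and take $U_1$. This procedure commutes with (R2), (R3) and (R4). Put $\xi = j\omega$ and pass to the colimit of the homotopy sequences. Directed colimits are exact, so Lemma~\ref{lem:colimit} yields (C4), with
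\begin{equation}
\label{eq:delta}
\delta[u] = [U_1].
\end{equation}

Formula~\eqref{eq:delta} holds for every bundle $\xi$ over $X$, as one sees by applying $i_*$ to the path $U_t$ for an embedding $i \colon \xi \to j\omega$. Hence $\delta$ is independent of $\omega$. Since the path $U_t$ can be pulled back, $\delta$ commutes with~\eqref{eq:pullback}.
\end{proof}

\subsection{The Multiplicative Structure}

All signs come from one observation.

\begin{lemma}
\label{lem:sign}
Let $u$ be a cocycle of degree $n$ and level $k$. For $P \in O(k)$ and $Q \in O(k+n)$, acting on the sphere coordinates, we have
$$[Q \circ u \circ P] = \det(P)\det(Q) \cdot [u].$$
\end{lemma}

\begin{proof}
Apply $\Sigma$, and join $1 \oplus P$ and $1 \oplus Q$ by paths of orthogonal maps to $\det(P) \oplus \id$ and $\det(Q) \oplus \id$. The reflection of the new coordinate commutes with $\Sigma u$, and precomposition with it gives the inverse in $\pi_{k+1}$.
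\end{proof}

Let $u$ be a cocycle for $(X,A)$ on $\xi$ of degree $m$ and level $k$, and let $w$ be a cocycle for $(X,B)$ on $\eta$ of degree $n$ and level $l$. Their smash product
$$u \wedge w \colon S^{\xi \oplus \eta} \wedge S^k \wedge S^l \to S^{\xi \oplus \eta} \wedge S^{k+m} \wedge S^{l+n}$$
is a cocycle for $(X,A \cup B)$. Put
$$[u] \cup [w] = (-1)^{ml}[u \wedge w].$$
This is the product of~\cite{Lueck}; the sign accounts for the permutation of coordinates made there.

\begin{lemma}
\label{lem:product}
The product $\cup$ is a multiplicative structure on $\pi^*_G$. The maps~\eqref{eq:pullback} preserve products and units.
\end{lemma}

\begin{proof}
Applying (R1), (R2) or (R3) to a factor changes $u \wedge w$ by moves of these kinds. We have $\Sigma u \wedge w = \Sigma(u \wedge w)$. The cocycles $u \wedge \Sigma w$ and $\Sigma(u \wedge w)$ differ by moving one coordinate past $k$ others in the source and past $k+m$ others in the target. So $[u \wedge \Sigma w] = (-1)^m[u \wedge w]$ by Lemma~\ref{lem:sign}, and $\cup$ is well defined.

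On representatives of even level, $\cup$ is just the smash product. It is therefore associative, has the unit $[\id_{S^0}]$ and commutes with pullback. It is biadditive because sums can be formed by pinching a coordinate of $S^k$ or of $S^l$. For even $k$ and $l$, the cocycles $u \wedge w$ and $w \wedge u$ differ by (R2) and by permutations of the signs $(-1)^{kl} = 1$ and $(-1)^{(k+m)(l+n)} = (-1)^{mn}$. This gives graded commutativity.

It remains to check~\eqref{eq:leibniz}. By Lemma~\ref{lem:colimit} we can represent $a \in \pi^m_G(A)$ by a cocycle $u$ of odd level on the restriction of a bundle over $X$. Choose $U_t$ as in~\eqref{eq:delta}, and let $b = [w] \in \pi^n_G(X)$. The path $w \wedge U_t$ shows that $\delta[w|_A \wedge u] = [w \wedge U_1]$, that is,
$$(-1)^n\delta(b|_A \cup a) = b \cup \delta(a).$$
By graded commutativity this is~\eqref{eq:leibniz}.
\end{proof}

\begin{remark}[The sign of the boundary map]
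The composite which defines the boundary map in~\cite[Section~6.3]{Lueck} amounts to applying~\eqref{eq:delta} to $u \wedge \id_{S^1}$. With our ordering of the coordinates this cocycle represents $(-1)^n[u]$ for $u$ of degree $n$. So the two boundary maps differ only by a sign convention.
\end{remark}

\subsection{The Induction Structure}

For $\alpha \colon H \to G$, the map $q_\alpha \colon X \to \ind_\alpha X$, $x \mapsto [1,x]$, satisfies $q_\alpha(hx) = \alpha(h)q_\alpha(x)$. Using~\eqref{eq:pullback} we put $\ind_\alpha = q_\alpha^*$.

\begin{lemma}
The homomorphisms $\ind_\alpha$ are natural and satisfy {\rm (I1)--(I4)}.
\end{lemma}

\begin{proof}
Condition (I1) is contained in Lemmas~\ref{lem:exact} and~\ref{lem:product}. Naturality and (I2) follow from the functoriality of~\eqref{eq:pullback}, because $q_\alpha$ is natural in $X$ and $q_{\beta\alpha} = f_1 \circ q_\beta \circ q_\alpha$.

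For (I3), note that $q_{c(g)}(x) = g \cdot f_2(x)$. Thus multiplication with $g$ is an isomorphism of $G$-vector bundles $f_2^*\xi \to q_{c(g)}^*\xi$. It conjugates $f_2^*u$ into $q_{c(g)}^*u$ since $u$ is equivariant, and (R2) applies.

For (I4), let $H$ act on $G \times X$ by $h(g,x) = (g\alpha(h)^{-1},hx)$. The isotropy group of $(g,x)$ is $\ker(\alpha) \cap H_x$, which is trivial by assumption. Hence $G \times X$ is a $CW$-complex whose cells are freely permuted by $H$, and $G \times X \to \ind_\alpha X$ is a principal $H$-covering. Consequently $G \times_\alpha -$ takes $H$-vector bundles and cocycles over $(X,A)$ to $G$-vector bundles and cocycles over $\ind_\alpha(X,A)$, and it respects (R1)--(R4). The natural isomorphisms $q_\alpha^*(G \times_\alpha \xi) \cong \xi$ and $G \times_\alpha q_\alpha^*\eta \cong \eta$ show that it induces an inverse of $q_\alpha^*$.
\end{proof}

\subsection{Comparison with the Classical Coefficients}

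Let $H$ be finite and $e = \max\{0,-n\}$. Classically one defines
$$\pi^n_H = \colim_V \,[S^V \wedge S^e,S^V \wedge S^{e+n}]^H,$$
where $V$ runs through the complex $H$-representations and the brackets denote pointed $H$-homotopy classes. Composition makes $\pi^0_H$ a ring (see~\cite[II.6]{Dieck}). Segal's theorem~\cite{Segal} says that this ring is isomorphic to the Burnside ring $A(H)$.

Now let $H \subseteq G$. By (I1) and (I4), induction is a multiplicative isomorphism $\pi^*_G(G/H) \cong \pi^*_H(\pt)$. Apply Lemma~\ref{lem:colimit} to the one-point space $\pt$ and $\omega = \bbC[H]$. The terms with $k = 2j+e$ are cofinal in that colimit, and they are the groups
$$[S^{V_j} \wedge S^e,S^{V_j} \wedge S^{e+n}]^H \qquad \text{for } V_j = j\bbC[H] \oplus \bbC^j,$$
with suspension as structure maps. Every complex representation embeds into some $V_j$. Hence $\pi^n_H(\pt) \cong \pi^n_H$ for all $n \in \bbZ$. For $n = 0$ these terms have even level, and $u \wedge w = (u \wedge \id) \circ (\id \wedge w)$ shows that $\cup$ corresponds to composition. So $\pi^0_G(G/H) \cong \pi^0_H \cong A(H)$ as rings, and Theorem~\ref{the:main} is proved. \qed

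\end{document}
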